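\documentclass[11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}
\usepackage{array,url}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\HH{{\mathbb H}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cF{{\mathcal F}}
\newcommand\Cabc[1]{\vec{C}_3(#1)}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\dist{dist}

\title{Complete bipartite graphs and the Hermitian spectrum\\ of mixed graphs of rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that only finitely many complete bipartite graphs $K_{m,n}$ are determined by their Hermitian spectrum. This confirms a conjecture of Mohar. The graph $K_{n,n}$ has this property if and only if $n\in\{1,2,5\}$. More generally, an asymptotic formula with a power-saving error term is obtained for the number of switching classes that are cospectral with a mixed graph of rank 2. The connected mixed graphs of rank 2 that are determined by their Hermitian spectrum are characterized arithmetically. They are shown to be almost balanced: on $v$ vertices, their three parts differ in size by $O(v^{11/12+\eps})$.
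\end{abstract}

\section{Introduction}
\label{sec:intro}

In a \emph{mixed graph} $D$, each edge of a simple graph, called the \emph{underlying graph} of $D$, is either left undirected or turned into an arc. The \emph{Hermitian adjacency matrix} $H(D)$ records an undirected edge $xy$ by the entries $H_{xy}=H_{yx}=1$ and an arc from $x$ to $y$ by $H_{xy}=i$ and $H_{yx}=-i$. Its other entries are zero. The matrix is due to Liu and Li \cite{LiuLi} and to Guo and Mohar \cite{GuoMo}. The spectrum and the rank of $D$ will always mean those of $H(D)$.

Which graphs can be recovered from their eigenvalues is an old question, surveyed in \cite{vDH}. For mixed graphs, one has to allow for four-way switching and for the reversal of all arcs, since neither changes the spectrum. Following Mohar \cite{Mo}, we call $D$ \emph{determined by its Hermitian spectrum} (\emph{DHS}) if these operations produce every mixed graph cospectral with $D$. The property has been studied for mixed graphs of rank 3 \cite{WYL}, for paths and cycles \cite{AGNN}, and for digraphs with one negative eigenvalue \cite{WvD}.

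The starting point of this paper is Mohar's classification of the mixed graphs of rank 2. Up to switching and isolated vertices, they are the complete bipartite graphs and the cyclically oriented complete tripartite graphs $\Cabc{a,b,c}$. The classification turns cospectrality into a Diophantine problem, which is solved in \cite{Mo} for some special families. For instance, $K_{n,n}$ is not DHS when $n$ has a square factor, and the DHS digraphs $\Cabc{n-a,n,n+a}$ are identified when $a^2<2n$. Mohar left open whether infinitely many of the graphs $K_{n,n}$ are DHS, and he conjectured that only finitely many of all the graphs $K_{m,n}$ are \cite[Conjecture 5.11]{Mo}. The conjecture is recalled as open in \cite{WvD}, and we know of no later progress on it.

Our results fall into three groups. First, we prove the conjecture (Theorem \ref{thm:finite}). We also find all DHS graphs $K_{m,n}$ with $mn\not\equiv2\pmod 4$: they are $K_{1,1}$, $K_{2,2}$ and $K_{5,5}$ (Theorem \ref{thm:Knn}). If the recently announced zero-free half-plane $\re s>7/8$ for Dirichlet $L$-functions \cite{OAI1} is granted, then every DHS graph $K_{m,n}$ has $mn<10^{520}$ (Theorem \ref{thm:explicit}). This bound is the only one of our theorems that depends on unrefereed work. We have not obtained the complete list of exceptions; twenty of them are given in Table \ref{tab:DHS}.

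Second, we count the switching classes that are cospectral with an arbitrary mixed graph of rank 2 with $v$ vertices and $e$ edges. Necessarily $v\ge\sqrt{3e}$, and we obtain an asymptotic formula as soon as $v\ge\sqrt{3e}+e^{5/12+\eps}$; see Theorem \ref{thm:count} and Corollary \ref{cor:asymptotic}. It follows that a DHS digraph $\Cabc{a,b,c}$ has parts of almost equal size (Corollary \ref{cor:balanced}).

Third, we give a criterion for $\Cabc{a,b,c}$ to be DHS that has no restriction on the parameters (Theorem \ref{thm:criterion}). It shows that there are $x^{2-o(1)}$ such digraphs of order at most $x$ (Corollary \ref{cor:many}).

The link between $ab+bc+ca$ and binary quadratic forms is classical. It was used by Borwein and Choi \cite{BC} and by Peters \cite{Pe} to study the integers that are not of this shape. What we need in addition is control of $a+b+c$, and this is a question about the equidistribution of Heegner points, the subject of Duke's theorem \cite{Duke}. Chojecki \cite{Ch} has used Duke's theorem in a similar spirit for bounded representations by $x^2+y^2-z^2$. In Section \ref{sec:count} we rely on the quantitative method of Young \cite{Young}. The conjecture itself turns out to need only Dirichlet $L$-functions.

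\section{Basic definitions and notation}
\label{sec:defn}

Mixed graphs are considered up to isomorphism. Two of them, $D$ and $D'$, are \emph{switching equivalent} if $H(D')$ equals $S^{-1}H(D)S$ or $S^{-1}H(D)^TS$ for a diagonal matrix $S$ with diagonal entries in $\{\pm1,\pm i\}$. Equivalent mixed graphs share their spectrum and their underlying graph. Thus $D$ is DHS when the mixed graphs cospectral with it form one switching class.

The digraph $\Cabc{a,b,c}$ has three independent sets of sizes $a$, $b$ and $c$, and each set sends all possible arcs to the next one in cyclic order. Permuting $a,b,c$ does not change its switching class. We allow an empty part; $\Cabc{0,m,n}$ is switching equivalent to $K_{m,n}$.

\begin{theorem}[{\cite[Theorem 5.8]{Mo}}]
\label{thm:mohar}
A mixed graph has rank $2$ if and only if it is switching equivalent to $\Cabc{a,b,c}\cup tK_1$ with $0\le a\le b\le c$, $b\ge1$ and $t\ge0$. Its nonzero eigenvalues are then $\pm\sqrt e$, where $e=ab+bc+ca$ is its number of edges.
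\end{theorem}

For a positive integer $e$, an \emph{$e$-triple} is a triple of integers $0\le a\le b\le c$ with $ab+bc+ca=e$. Its \emph{order} is $a+b+c$. Let $M(v,e)$ be the number of $e$-triples of order at most $v$. Different $e$-triples give non-isomorphic underlying graphs, so Theorem \ref{thm:mohar} can be restated as follows.

\begin{proposition}
\label{prop:M}
If $D$ has rank $2$, $v$ vertices and $e$ edges, then the mixed graphs cospectral with $D$ form exactly $M(v,e)$ switching classes. In particular, $D$ is DHS if and only if $M(v,e)=1$.
\end{proposition}

For an $e$-triple of order $v$, we have $2(v^2-3e)=(b-a)^2+(c-b)^2+(c-a)^2$, and hence
\begin{equation}
\label{eq:spread}
  \tfrac34(c-a)^2\le v^2-3e\le (c-a)^2 .
\end{equation}

The letter $e$ always denotes a number of edges. We write $\tau(k)$ for the number of divisors of $k$, and $s=\sigma+it$ for a complex variable. The symbol $\eps$ stands for an arbitrarily small positive number, not necessarily the same at each occurrence. Implied constants in $O(\cdot)$ and $\ll$ depend at most on $\eps$.

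\section{Triples and binary quadratic forms}
\label{sec:forms}

The positive definite integral forms of discriminant $-4e$ are the forms $[A,B,C]=Ax^2+2Bxy+Cy^2$ with $A,B,C\in\ZZ$, $A>0$ and $AC-B^2=e$. We do not require them to be primitive. Each $\mathrm{SL}_2(\ZZ)$-class contains exactly one \emph{reduced} form, that is, a form with $-A<2B\le A\le C$, and with $B\ge0$ if $A=C$.

\begin{lemma}
\label{lem:bijection}
The map $(a,b,c)\mapsto[a+b,\,a,\,a+c]$ is a bijection from the $e$-triples onto the reduced forms of discriminant $-4e$ with $B\ge0$. The order of the triple equals $A+C-B$.
\end{lemma}

\begin{proof}
We have $(a+b)(a+c)-a^2=ab+bc+ca$, and $0\le a\le b\le c$ is the same condition as $0\le 2B\le A\le C$.
\end{proof}

Let $h(e)$ be the Hurwitz class number of discriminant $-4e$. It counts the reduced forms, with weight $\frac12$ for multiples of $x^2+y^2$, weight $\frac13$ for multiples of $x^2+xy+y^2$, and weight 1 otherwise. Write $-4e=df^2$ with $d$ a fundamental discriminant, and let $\chi=\chi_d$ be the associated odd primitive real character modulo $|d|$. Put
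$$
  L_e(s)=L(s,\chi)P_f(s),\qquad P_f(s)=\sum_{k\ell\mid f}\mu(k)\chi(k)k^{-s}\ell^{1-2s}.
$$
Let $N_e(A)$ be the number of residues $B$ modulo $A$ with $B^2\equiv-e\pmod A$. We will use the identities
\begin{equation}
\label{eq:zagier}
  \sum_{A\ge1}\frac{N_e(A)}{A^s}=\frac{\zeta(s)}{\zeta(2s)}L_e(s)\quad(\sigma>1),
  \qquad h(e)=\frac2\pi\sqrt e\,L_e(1).
\end{equation}
The first is in \cite[Proposition 3]{Zag}, and the second is the class number formula.

The factor $P_f(s)$ is multiplicative in $f$, and $|P_f(s)|\le\tau(f)^2$ for $\sigma\ge\frac12$. For a prime power $f=p^\nu$, we have $P_f(1)=1+(1-\chi(p))\sum_{j=1}^\nu p^{-j}\ge1$. Therefore
\begin{equation}
\label{eq:h}
  h(e)\ge\frac2\pi\sqrt e\,L(1,\chi)\qquad\text{and}\qquad e^{1/2-\eps}\ll h(e)\ll e^{1/2+\eps}.
\end{equation}
The lower bound on the right uses Siegel's theorem $L(1,\chi)\gg|d|^{-\eps}$ \cite[Chapter 21]{Dav}.

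\section{Mixed graphs cospectral to a complete bipartite graph}
\label{sec:bipartite}

Since $m+n\ge2\sqrt{mn}$, every $mn$-triple of order less than $2\sqrt{mn}$ yields a cospectral mate of $K_{m,n}$. Such triples can be recognized from the first coefficient of the form alone.

\begin{lemma}
\label{lem:large A}
If the reduced form of an $e$-triple $(a,b,c)$ has $A>\sqrt e$, then $a\ge1$ and $a+b+c<2\sqrt e$.
\end{lemma}

\begin{proof}
From $A^2>AC-B^2$ we get $0\le A(C-A)<B^2$. Hence $a=B>0$, and $C-A<B/2$ because $A\ge2B$. As $A+C\ge4B$, it follows that
$$
  4e-(A+C-B)^2=2B(A+C)-5B^2-(C-A)^2\ge 8B^2-5B^2-\tfrac14B^2>0. \qedhere
$$
\end{proof}

We count these forms by subtracting the ones with $A\le\sqrt e$. Those make up a proportion of about $3/\pi$, and the proof of the conjecture rests on the fact that $3/\pi<1$. The counting method is standard; compare the proof of \cite[Proposition 1.2(2)]{Young}.

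Let $w(x)$ be equal to 1 on $[0,1]$, linear on $[1,\frac{21}{20}]$, and 0 for $x\ge\frac{21}{20}$. Its Mellin transform is
$$
  \widetilde w(s)=\frac{20\bigl((21/20)^{s+1}-1\bigr)}{s(s+1)} .
$$
Thus $\widetilde w(1)=\frac{41}{40}$, and $|\widetilde w(s)|\le43/|s(s+1)|$ for $0<\sigma\le1$. For $\frac12\le\sigma<1$, define
$$
  I(\sigma)=\frac{e^{\sigma/2}}{2\pi}\int_{-\infty}^{\infty}\Bigl|\widetilde w(s)\frac{\zeta(s)}{\zeta(2s)}L_e(s)\Bigr|\,dt .
$$

\begin{lemma}
\label{lem:contour}
For $\frac12\le\sigma<1$, at least $\frac1{100}h(e)-\frac12I(\sigma)$ of the $e$-triples satisfy $a\ge1$ and $a+b+c<2\sqrt e$.
\end{lemma}

\begin{proof}
A reduced form of discriminant $-4e$ is determined by $A$ and the residue of $B$ modulo $A$. By (\ref{eq:zagier}) and Mellin inversion, the number of reduced forms with $A\le\sqrt e$ is therefore at most
$$
  \sum_{A\ge1}N_e(A)\,w(A/\sqrt e)=\frac1{2\pi i}\int_{\re s=2}\widetilde w(s)\,e^{s/2}\frac{\zeta(s)}{\zeta(2s)}L_e(s)\,ds .
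$$
We move the line of integration to real part $\sigma$. This is allowed because, in $\re s\ge\frac12$, the function $1/\zeta(2s)$ is holomorphic and $O(\log(2+|t|))$, while $\zeta(s)L_e(s)$ grows at most like $|t|^{1/2+\eps}$. The only pole crossed is $s=1$, where the residue is
$$
  \frac{41}{40}\cdot\frac6{\pi^2}\sqrt e\,L_e(1)=\frac{41}{40}\cdot\frac3\pi\,h(e)<\frac{49}{50}h(e).
$$
There are at least $h(e)$ reduced forms in all, so at least $\frac1{50}h(e)-I(\sigma)$ of them have $A>\sqrt e$. If $[A,B,C]$ is reduced and $B<0$, then $[A,-B,C]$ is reduced as well. Hence at least half of these forms have $B\ge0$, and Lemmas \ref{lem:bijection} and \ref{lem:large A} apply to them.
\end{proof}

\begin{theorem}
\label{thm:finite}
For all $m,n\ge1$, the graph $K_{m,n}$ is cospectral with at least
$$
  \tfrac1{100}h(mn)-O\bigl((mn)^{7/16+\eps}\bigr)
$$
pairwise switching inequivalent non-bipartite mixed graphs. Consequently, only finitely many complete bipartite graphs are DHS.
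\end{theorem}

\begin{proof}
Let $e=mn$. Heath-Brown's hybrid form of the Burgess bound \cite{HB} states that $L(\frac12+it,\chi)\ll(|d|(2+|t|))^{3/16+\eps}$. We also have $\zeta(\frac12+it)\ll(2+|t|)^{1/4+\eps}$, and so $I(\frac12)\ll e^{1/4+3/16+\eps}=e^{7/16+\eps}$. Each triple counted in Lemma \ref{lem:contour} has order less than $m+n$. After adding isolated vertices, it gives a non-bipartite mixed graph cospectral with $K_{m,n}$. This proves the first claim. The second follows from (\ref{eq:h}), since $\frac7{16}<\frac12$.
\end{proof}

Siegel's theorem is the only ineffective step in this proof. The exclusion of Landau--Siegel zeros, announced in \cite{OAI2} and made explicit in \cite{Kim26}, replaces it by the effective bound $L(1,\chi)\gg1/\log|d|$. A zero-free half-plane leads to a numerical threshold. The hypothesis of the next theorem is contained in the main result of the preprint \cite{OAI1}, whose proof we have not checked.

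\begin{theorem}
\label{thm:explicit}
Suppose that no $L$-function of an odd primitive real character vanishes in the half-plane $\re s>7/8$. Then $K_{m,n}$ is not DHS when $mn\ge10^{520}$.
\end{theorem}

\begin{proof}
Put $e=mn$, $q=|d|$, $L(s)=L(s,\chi)$, $T=2+|t|$ and $\sigma_0=\frac{65}{64}$. By Lemma \ref{lem:contour}, it is enough to show that $I(\frac78)<\frac1{50}h(e)$.

We first compare $L(\frac78+it)$ with $L(1)$. The Hadamard factorization \cite[Chapter 12]{Dav} gives
$$
  U(s):=\sum_\rho\re\frac1{s-\rho}=\tfrac12\log q+G(s)+\re\frac{L'}{L}(s),\qquad
  G(s)=\tfrac12\re\frac{\Gamma'}{\Gamma}\Bigl(\frac{s+1}2\Bigr)-\tfrac12\log\pi,
$$
where $\rho$ runs over the nontrivial zeros. Let $\frac78<\sigma\le\sigma_0$. The inequality $|\frac{\Gamma'}{\Gamma}(z)-\log z|\le1/\re z$ shows that $-2\le G(s)\le\frac12\log T$. On the line $\sigma=\sigma_0$, the Euler product gives $\frac1{65}\le|L|\le65$ and $|L'/L|\le64$. Hence
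$$
  U(\sigma_0+it)\ge\tfrac12\log q-66\qquad\text{and}\qquad U(\sigma_0)\le\tfrac12\log q+65 .
$$
Put $\theta=\frac{64}9(\sigma-\frac78)\in(0,1]$. Every zero satisfies $(\sigma-\re\rho)/(\sigma_0-\re\rho)\ge\theta$, so a termwise comparison yields Harnack's inequalities
$$
  \theta\,U(\sigma_0+it)\le U(\sigma+it)\le\theta^{-1}U(\sigma_0+it).
$$
The left one gives $-\re\frac{L'}{L}(s)\le\frac12(1-\theta)\log q+\frac12\log T+66\,\theta$. Integrating over $\frac78<\sigma\le\sigma_0$, we obtain
$$
  |L(\tfrac78+it)|\le65\exp(\tfrac{297}{64})\,q^{9/256}\,T^{9/128}\le7000\,q^{9/256}\,T^{1/8}.
$$
For $1\le\sigma\le\sigma_0$ we have $\theta\ge\frac89$, and the right one gives $\frac{L'}{L}(\sigma)\le\frac1{16}\log q+76$. Integrating again, we get $L(1)\ge q^{-1/1024}/220$. Together,
\begin{equation}
\label{eq:ratio}
  |L(\tfrac78+it)|\le2\cdot10^6\,q^{37/1024}\,T^{1/8}L(1).
\end{equation}

From now on, $\sigma=\frac78$. Then $|P_f(s)|\le\prod_{p\mid f}(1+p^{-7/8})/(1-p^{-3/4})$. The factors with $p\le19$ have product less than 70, and a factor with $p\ge23$ is less than $p^{1/16}$. Thus $|P_f(s)|\le70f^{1/16}$. Since $qf^2=4e$, inequality (\ref{eq:ratio}) gives
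$$
  |L_e(s)|\le1.5\cdot10^8\,e^{37/1024}\,T^{1/8}L(1).
$$
Next, the formula $\zeta(s)=\sum_{k\le K}k^{-s}+\frac{K^{1-s}}{s-1}-s\int_K^\infty\{x\}x^{-s-1}dx$ with $K=\lceil|s|\rceil\le T$ shows that $|\zeta(s)|\le18\,T^{1/8}$. Moreover, $|1/\zeta(2s)|\le\zeta(\frac74)<3$, $|\widetilde w(s)|\le172\,T^{-2}$ and $\int_{-\infty}^\infty T^{-7/4}dt<2$. Multiplying these bounds and using (\ref{eq:h}), we find that
$$
  I(\tfrac78)\le5\cdot10^{11}e^{7/16+37/1024}L(1)\le10^{12}e^{-27/1024}h(e).
$$
If $e\ge10^{520}$, then $e^{27/1024}>10^{13.7}>5\cdot10^{13}$, as required.
\end{proof}

For three residue classes of $mn$ modulo 4, and for all balanced graphs, the exceptions can be found by direct constructions.

\begin{theorem}
\label{thm:Knn}
Let $mn\not\equiv2\pmod4$. Then $K_{m,n}$ is DHS if and only if it is $K_{1,1}$, $K_{2,2}$ or $K_{5,5}$. In particular, $K_{n,n}$ is DHS if and only if $n\in\{1,2,5\}$.
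\end{theorem}

\begin{proof}
We list the entries of a triple in any order. Suppose first that $m<n$. It suffices to find an $mn$-triple of order less than $m+n$. If $m\equiv n\pmod2$, take $(m,m,\frac{n-m}2)$. Otherwise $\{m,n\}=\{4k,\ell\}$ for some $k$ and $\ell$. Take $(2k,2k,\ell-k)$ if $\ell>k$, as in \cite[Proposition 5.10]{Mo}, and $(0,2\ell,2k)$ if $\ell\le k$.

Now let $m=n$. The $e$-triples for $e=1$, $4$ and $25$ are, respectively,
$$
  (0,1,1);\qquad(0,2,2),\ (0,1,4);\qquad(0,5,5),\ (1,1,12),\ (0,1,25).
$$
So $K_{1,1}$, $K_{2,2}$ and $K_{5,5}$ are DHS.

For the other values of $n$, suppose that $n=u^2+y^2+yr$ for integers $u,y,r$ with $1\le r\le u$, and put
$$
  a=ur,\qquad b=u(u-r)+y^2,\qquad c=u(u-r)+(y+r)^2 .
$$
Then
$$
  ab+bc+ca=(u^2+y^2)\bigl(u^2+(y+r)^2\bigr)-u^2r^2=n^2,\qquad a+b+c=2n-r(u-r)\le2n .
$$
Hence $K_{n,n}$ is not DHS, provided that $b$ and $c$ are positive. Every $n\ge3$ lies in the interval $[k^2-k+1,k^2+k]$ for some $k\ge2$. If $n\ne k^2+1$, we write $n=k^2+1\pm r$ with $1\le r\le k$ and take $u=k$ and $y=\pm1$. If $n=k^2+1$ and $n\ne5$, then $k\ge3$, and we take $(u,y,r)=(k-1,2,k-2)$. In both cases $b,c>0$.
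\end{proof}

For $n=3$ and $n=7$, the construction shows that $K_{3,3}$ is cospectral with $\Cabc{1,1,4}$ and that $K_{7,7}$ is cospectral with $\Cabc{1,4,9}$. This corrects two entries of Table 1 in the arXiv version of \cite{Mo}.

If $e$ is not of the form $ab+bc+ca$ with $a,b,c\ge1$, then the graph $K_{m,n}$ with $mn=e$ and $m+n$ least is DHS. The eighteen such numbers listed in \cite{BC} give the first row of Table \ref{tab:DHS}. They also explain why deep information about $L(1,\chi)$ enters Theorem \ref{thm:explicit}. Any explicit bound for the DHS graphs $K_{m,n}$ is a bound for these numbers, and a nineteenth one is excluded in \cite{BC} only under the generalized Riemann hypothesis. We do not know whether the table is complete.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
no triple with $a\ge1$ & $K_{1,1}$, $K_{1,2}$, $K_{2,2}$, $K_{2,3}$, $K_{2,5}$, $K_{3,6}$, $K_{2,11}$, $K_{5,6}$, $K_{6,7}$, $K_{2,29}$,\\
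 & $K_{7,10}$, $K_{6,13}$, $K_{6,17}$, $K_{10,13}$, $K_{10,19}$, $K_{14,15}$, $K_{15,22}$, $K_{21,22}$\\
\hline
Theorem \ref{thm:Knn} & $K_{5,5}$\\
\hline
Theorem \ref{thm:criterion} & $K_{23,26}$\\
\hline
\end{tabular}
\caption{Twenty complete bipartite graphs that are DHS.}
\label{tab:DHS}
\end{table}

\section{The number of cospectral mixed graphs of rank 2}
\label{sec:count}

We now estimate $M(v,e)$ for all $v$ and $e$. For $t\ge\sqrt3$, let
$$
  \kappa(t)=\frac1{\sqrt3}\int_{\sqrt3}^tg(u)\,du,\qquad
  g(u)=\begin{cases}1&\text{if }u\le2,\\[1mm] 1-\dfrac3\pi\arccos\dfrac{u}{2\sqrt{u^2-3}}&\text{if }u>2.\end{cases}
$$
Thus $\kappa(t)=t/\sqrt3-1$ for $t\le2$, and $g(u)\ll u^{-2}$.

Let $\HH$ be the hyperbolic upper half-plane, let $\Gamma=\mathrm{PSL}_2(\ZZ)$, and let $X=\Gamma\backslash\HH$, a surface of area $\pi/3$. The \emph{Heegner points} of a negative discriminant $d'$ are the points of $X$ given by the roots of the positive definite integral forms of discriminant $d'$, primitive or not. For a function $F$ on $X$, put
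$$
  W(d',F)=\sum_z F(z)/|\Gamma_z|,
$$
where $z$ runs over these points and $\Gamma_z$ is the stabilizer. For $d'=-4e$, the points are $(B+i\sqrt e)/A$ with $[A,B,C]$ reduced, and $W(-4e,1)=h(e)$.

Put $z_0=(1+i\sqrt3)/2$ and $r(z)=\dist(z,\Gamma z_0)$. Let $\Omega_R=\{z\in X: r(z)\le R\}$, which is empty for $R<0$, and let $V(R)$ be its area.

\begin{lemma}
\label{lem:geometry}
Let $v/\sqrt e=\sqrt3\cosh R$ with $R\ge0$. Then
$$
  M(v,e)=\tfrac12W(-4e,\mathbf 1_{\Omega_R})+O(\tau(e)),\qquad V(R)=\tfrac{2\pi}3\,\kappa(v/\sqrt e),\qquad V'(R)\ll\min\{R,1\}.
$$
\end{lemma}

\begin{proof}
The triangle $\cF=\{z\in\HH: 0\le\re z\le\frac12,\ |z|\ge1\}$ is a chamber of the reflection group generated by $\Gamma$ and $z\mapsto-\bar z$. It contains $z_0$, and so $r(z)=\dist(z,z_0)$ for $z\in\cF$. An $e$-triple corresponds to the point $z=x+iy=(B+i\sqrt e)/A$ of $\cF$, and
$$
  \sqrt3\cosh\dist(z,z_0)=\frac{|z|^2-x+1}{y}=\frac{A+C-B}{\sqrt e}.
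$$
Therefore the triple has order at most $v$ exactly when $z\in\Omega_R$.

A triple with $0<a<b<c$ accounts for the two reduced forms $[A,\pm B,C]$. They have weight 1 and the same value of $r$. Any other triple accounts for one reduced form and satisfies $e=bc$, $e=a(a+2c)$ or $e=c(c+2a)$. There are at most $3\tau(e)$ such triples, which proves the first formula.

The ideal triangle with vertices $0,1,\infty$ is the union of the six copies of $\cF$ that meet at $z_0$. It thus consists of three fundamental domains of $\Gamma$, and $r(z)=\dist(z,z_0)$ holds throughout it. Its sides are at distance $r_0$ from $z_0$, where $\tanh r_0=\frac12$. If $R>r_0$, the circle of radius $R$ about $z_0$ has three arcs outside this triangle, each of angle $2\arccos(\tanh r_0/\tanh R)$. For every $R$, the proportion of the circle inside the triangle is therefore $g(\sqrt3\cosh R)$. Hence $V'(R)=\frac{2\pi}3\,g(\sqrt3\cosh R)\sinh R$, and the other two claims follow.
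\end{proof}

The proof also shows that $\kappa(t)\to\frac12$ as $t\to\infty$.

Let $u_j$ be an orthonormal basis of Hecke--Maass cusp forms on $X$, with Laplace eigenvalues $\la_j=\frac14+t_j^2$ and $t_j>0$. Let $E_t=E(\cdot,\frac12+it)$ be the Eisenstein series. We use the following known facts, in which $d<0$ is a fundamental discriminant and $T\ge1$.
\begin{itemize}
\setlength\itemsep{0pt}
\item[(i)] If $u_j$ is odd, then $W(d,u_j)=0$. If $u_j$ is even, then
$$
  |W(d,u_j)|^2\ll|d|^{1/2}\,t_j^{\eps}\,L(\tfrac12,u_j)L(\tfrac12,u_j\times\chi_d),
$$
and both central values are nonnegative. Also, $|W(d,E_t)|\ll|d|^{1/4}(2+|t|)^\eps|\zeta(\frac12+it)L(\frac12+it,\chi_d)|$. These follow from the period formulas \cite[(2.2), (2.3)]{Young} (see also \cite{DIT}) and the bound $L(1,\mathrm{sym}^2u_j)\gg t_j^{-\eps}$ of \cite{HL}.
\item[(ii)] Summing over the even forms with $t_j\le T$, we have
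$$
  \sum L(\tfrac12,u_j)^3\ll T^{2+\eps}\qquad\text{and}\qquad\sum L(\tfrac12,u_j\times\chi_d)^3\ll(|d|T^2)^{1+\eps}.
$$
The first bound is due to Ivi\'c \cite{Ivic}. The second is \cite[Theorem 1.1]{Young} for odd $d$, and it is extended to even $d$ in the appendix of \cite{AD}; see also \cite{AW}.
\item[(iii)] $L(\frac12+it,\psi)\ll(q(2+|t|))^{1/6+\eps}$ for every primitive character $\psi$ modulo $q\ge1$ \cite{PY}.
\item[(iv)] If $\phi$ is $u_j$ or $E_t$, with normalized Hecke eigenvalues $\la_\phi(k)$, then
$$
  W(df^2,\phi)=W(d,\phi)\sum_{k\mid f}\mu(k)\chi_d(k)\sqrt{f/k}\,\la_\phi(f/k).
$$
This is the M\"obius inverse of Zhang's formula for the Hecke images of Heegner points; see \cite[Section 2]{HMR}. Moreover, $|\la_\phi(k)|\le\tau(k)k^{7/64}$ \cite{KS}.
\end{itemize}

The next lemma adapts \cite[Theorem 2.1]{Young}, which treats odd fundamental discriminants, to the discriminants $-4e$. Norms are taken in $L^2(X)$.

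\begin{lemma}
\label{lem:smooth}
Let $F$ be a smooth, compactly supported function on $X$. Suppose that $\|\nabla F\|^2\le\alpha\eta^{-2}$ and $\|\Delta F\|^2\le\alpha\eta^{-4}$, where $0<\eta\le1$. Then
$$
  W(-4e,F)=\frac3\pi\,h(e)\int_XF+O\bigl(e^{5/12+\eps}\alpha^{1/2}\eta^{-1-\eps}\bigr).
$$
\end{lemma}

\begin{proof}
There are $O(T^2)$ forms with $t_j\le T$. By (i), (ii) and H\"older's inequality with exponents $3,3,3$, we have $\sum_{t_j\le T}|W(d,u_j)|^2\ll|d|^{5/6+\eps}T^{2+\eps}$. By (i) and (iii), the same bound holds for $\int_{-T}^T|W(d,E_t)|^2dt$. The sum over $k$ in (iv) is $O(f^{39/64+\eps})=O(f^{5/6})$. As $|d|f^2=4e$, we conclude that
\begin{equation}
\label{eq:meansquare}
  \sum_{t_j\le T}|W(-4e,u_j)|^2+\int_{-T}^T|W(-4e,E_t)|^2dt\ll e^{5/6+\eps}T^{2+\eps}.
\end{equation}

We now apply $W(-4e,\cdot)$ to the spectral expansion of $F$, which converges pointwise \cite[Chapter 15]{IK}. The constant function gives the main term. With $c_j=\langle F,u_j\rangle$, the square of the absolute value of the cuspidal contribution is at most
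$$
  \Bigl(\sum_j\la_j^{1+\eps}|c_j|^2\Bigr)\Bigl(\sum_j\la_j^{-1-\eps}|W(-4e,u_j)|^2\Bigr).
$$
By (\ref{eq:meansquare}) and a dyadic decomposition, the second factor is $O(e^{5/6+\eps})$. For the first, we use $\la^{1+\eps}\le\eta^{-2\eps}(\la+\eta^2\la^2)$ and Parseval's identity. They bound it by
$$
  \eta^{-2\eps}\bigl(\|\nabla F\|^2+\eta^2\|\Delta F\|^2\bigr)\le2\alpha\eta^{-2-2\eps}.
$$
The Eisenstein contribution is bounded by the same two steps, with $\frac14+t^2$ in place of $\la_j$.
\end{proof}

\begin{theorem}
\label{thm:count}
Let $D$ be a mixed graph of rank $2$ with $v$ vertices and $e$ edges, and let $\kappa=\kappa(v/\sqrt e)$. The number of switching classes of mixed graphs cospectral with $D$ is
$$
  M(v,e)=\kappa\,h(e)+O\bigl(\kappa^{1/3}e^{4/9+\eps}+e^{5/12+\eps}\bigr).
$$
\end{theorem}

\begin{proof}
Let $R$ be as in Lemma \ref{lem:geometry} and put $R_0=\min\{R,1\}$, so that $R_0^2\ll\kappa\ll R_0^2$. For $0<\eta\le1$, choose a smooth kernel $k(z,z')\ge0$ on $\HH\times\HH$ with the following properties. It depends only on $\dist(z,z')$, vanishes when this distance exceeds $\eta$, has integral 1 in $z'$, and satisfies $|\nabla k|\ll\eta^{-3}$ and $|\Delta k|\ll\eta^{-4}$.

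Let $F_\pm(z)$ be the integral of $k(z,z')$ over all $z'\in\HH$ with $r(z')\le R\pm\eta$. These functions are smooth, $\Gamma$-invariant and compactly supported on $X$. They satisfy $|\nabla F_\pm|\ll\eta^{-1}$ and $|\Delta F_\pm|\ll\eta^{-2}$. Since $r$ is 1-Lipschitz,
$$
  0\le F_-\le\mathbf 1_{\Omega_R}\le F_+\le1,
$$
and the three functions agree and are locally constant outside the set where $|r(z)-R|\le2\eta$. By Lemma \ref{lem:geometry}, this set has area $O(\eta(R_0+\eta))$ in $X$. Hence Lemma \ref{lem:smooth} applies to $F_\pm$ with $\alpha\ll\eta(R_0+\eta)$, and $\int_XF_\pm=V(R)+O(\eta(R_0+\eta))$. Using Lemma \ref{lem:geometry} and (\ref{eq:h}), we get
$$
  M(v,e)-\kappa\,h(e)\ll(e/\eta)^\eps\Bigl(e^{1/2}\eta(R_0+\eta)+e^{5/12}(1+R_0/\eta)^{1/2}\Bigr).
$$
If $R_0\le e^{-1/24}$, we take $\eta=e^{-1/24}$, and the right side is $O(e^{5/12+\eps})$. Otherwise we take $\eta=R_0^{-1/3}e^{-1/18}$. Then $e^{-1/18}\le\eta\le R_0$, and the right side is $O(R_0^{2/3}e^{4/9+\eps})$.
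\end{proof}

\begin{corollary}
\label{cor:asymptotic}
Fix $\delta>0$. As $e\to\infty$, we have $M(v,e)=(1+o(1))\,\kappa(v/\sqrt e)\,h(e)\to\infty$, uniformly for $v\ge\sqrt{3e}+e^{5/12+\delta}$.
\end{corollary}

\begin{proof}
We may assume that $\delta<\frac1{12}$. Then $\kappa\gg e^{\delta-1/12}$. By (\ref{eq:h}), the main term in Theorem \ref{thm:count} is $\gg\kappa\,e^{1/2-\eps}$. The ratio of the error to the main term is thus $O(e^{2\eps}(\kappa^{-2/3}e^{-1/18}+\kappa^{-1}e^{-1/12}))=O(e^{2\eps-2\delta/3})$.
\end{proof}

In particular, the constant $\frac1{100}$ in Theorem \ref{thm:finite} can be raised asymptotically to $\kappa(2)=2/\sqrt3-1=0.1547\ldots$. This value is best possible, because it is attained by the graphs $K_{n,n}$.

\begin{corollary}
\label{cor:balanced}
If $\Cabc{a,b,c}$ is DHS, where $0\le a\le b\le c$, $b\ge1$ and $v=a+b+c$, then $c-a=O(v^{11/12+\eps})$.
\end{corollary}

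\begin{proof}
By Corollary \ref{cor:asymptotic}, we have $v-\sqrt{3e}<e^{5/12+\eps}\le v^{5/6+2\eps}$, apart from finitely many triples. Hence $v^2-3e\le2v^{11/6+2\eps}$, and (\ref{eq:spread}) finishes the proof.
\end{proof}

A complete bipartite graph has $c-a\ge v/2$, so Mohar's conjecture is the extreme case of this corollary.

\section{Mixed graphs of rank 2 that are DHS}
\label{sec:DHS}

Let $\omega=(-1+i\sqrt3)/2$. An integer is \emph{Loeschian} if it is the norm of an element of $\ZZ[\omega]$. Equivalently, it is zero, or it is positive and each prime $p\equiv2\pmod3$ divides it to an even power. We call the primes $p\equiv1\pmod3$ \emph{split}.

\begin{theorem}
\label{thm:criterion}
Let $0\le a\le b\le c$ and $b\ge1$. Put $v=a+b+c$ and $Q=a^2+b^2+c^2-ab-bc-ca$. Then $\Cabc{a,b,c}$ is DHS if and only if both of the following hold.
\begin{itemize}
\setlength\itemsep{0pt}
\item[\rm (a)] None of the numbers $Q-j(2v-j)$ with $1\le j<v$ is Loeschian.
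\item[\rm (b)] Either $3\nmid v$ and $Q$ has at most one split prime factor, counted with multiplicity, or $a+c=2b$ and $b-a$ is zero or has no split prime factor.
\end{itemize}
\end{theorem}

\begin{proof}
Let $e=ab+bc+ca$, so that $Q=v^2-3e$. We first remove the sign conditions. Consider any integer solution of $xy+yz+zx=e$. Since $(x+y)(x+z)=e+x^2>0$, and symmetrically, the three pairwise sums have the same sign, which is the sign of $x+y+z$. Suppose that this sign is positive and that $x<0$. Then $(-x,y+2x,z+2x)$ is a solution with a smaller sum. This sum is still positive, because $x+y$ is one of the new pairwise sums. Repeating this step, we reach an $e$-triple. Consequently, $\Cabc{a,b,c}$ is DHS if and only if the permutations of $(a,b,c)$ are the only integer solutions with $0<x+y+z\le v$.

For a fixed integer $u$, the map $(x,y,z)\mapsto\xi=x+y\omega+z\omega^2$ is a bijection from the integer triples with sum $u$ onto the residue class of $u$ modulo $1-\omega$. We have
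$$
  |\xi|^2=u^2-3(xy+yz+zx).
$$
Permutations of the triple correspond to the group of order 6 generated by multiplication by $\omega$ and complex conjugation. Any element of norm $u^2-3e$ is congruent to $\pm u$ modulo $1-\omega$. So a solution with sum $u$ exists if and only if $u^2-3e$ is Loeschian. Taking $u=v-j$, we see that (a) says that there is no solution with $0<u<v$.

It remains to decide when the solutions with sum $v$ form a single orbit. This is the case if $Q=0$, that is, if $a=b=c$. If $Q>0$, then the number of ideals of norm $Q$ is $J=\prod(\nu_p+1)$, where $p$ runs over the split primes and $p^{\nu_p}$ exactly divides $Q$.

Suppose that $3\nmid v$. Each of these ideals has exactly three generators congruent to $v$, and they differ by powers of $\omega$. The orbits therefore correspond to the ideals up to conjugation. There is only one precisely when $J\le2$, which is the first alternative in (b).

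Suppose that $3\mid v$. Now all $6J$ elements of norm $Q$ give solutions, so there is one orbit if and only if $J=1$ and $a<b<c$. If $J=1$, then $a+b\omega+c\omega^2$ is a unit times $k$ or a unit times $k\sqrt{-3}$, where $k\ge1$ has no split prime factor. In the first case, the orbit contains a real number and has only three elements. In the second, $Q=3k^2$, and the six solutions are the permutations of $(\frac v3-k,\frac v3,\frac v3+k)$. Conversely, if $a+c=2b$, then $Q=3(b-a)^2$. This gives the second alternative in (b).
\end{proof}

For $\Cabc{n-a,n,n+a}$ with $a^2<2n$, all numbers in (a) are negative, and we recover \cite[Corollary 5.13]{Mo}. For $K_{23,26}$, we have $v=49$, and $Q=607$ is prime. The nonnegative numbers in (a) are $510$, $415$, $322$, $231$, $142$ and $55$. Each is divisible by the first power of $2$, $5$ or $11$ but not by its square, so $K_{23,26}$ is DHS.

The connected mixed graphs of rank 2 and order at most $x$ form $(1+o(1))x^3/36$ switching classes. Our last result estimates how many of them are DHS.

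\begin{corollary}
\label{cor:many}
There is a constant $\gamma>0$ such that, for large $x$, the number of switching classes of connected DHS mixed graphs of rank $2$ and order at most $x$ lies between $\gamma x^2/\sqrt{\log x}$ and $x^2/3$. The lower bound remains true if we count only the digraphs $\Cabc{a,b,c}$ with $c-a\ge\gamma x^{1/2}(\log x)^{1/4}$.
\end{corollary}

\begin{proof}
For each $e$, at most one $e$-triple gives a connected DHS mixed graph, since such a triple must be the unique one of least order. As $e\le x^2/3$, the upper bound follows.

For the lower bound, fix a small $\delta>0$ and put $Y=\delta x\sqrt{\log x}$. The implied constants below do not depend on $\delta$, and $x$ is large in terms of $\delta$. Consider the pairs $(v,p)$ in which $x/2<v\le x$, $3\nmid v$, and $p$ is a split prime with $Y/2<p\le Y$. There are $\gg xY/\log x$ of them. By the bijection in the last proof, each pair comes from an integer triple $a\le b\le c$ with sum $v$ and $Q=p$. By (\ref{eq:spread}), which holds for all such integer triples, $c-a$ has order of magnitude $\sqrt Y$. In particular, $a>0$. The triple satisfies condition (b) of Theorem \ref{thm:criterion}.

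If (a) fails, then $p=\ell+j(2v-j)$, where $\ell\le Y$ is Loeschian and $1\le j\le2Y/x$. By Landau's classical estimate, there are $O(Y/\sqrt{\log x})$ choices for $\ell$. Once $j$ and $\ell$ are given, $p$ determines $v$, and $p$ lies in a fixed residue class modulo $2j$ within the interval $(\ell,\ell+2jx]$. The Brun--Titchmarsh inequality \cite[Chapter 6]{IK} leaves $O(jx/(\varphi(j)\log x))$ choices for $p$. Since $\sum_{j\le y}j/\varphi(j)\ll y$, the number of pairs for which (a) fails is
$$
  \ll\frac{Y}{\sqrt{\log x}}\cdot\frac{x}{\log x}\cdot\frac Yx=\delta\,\frac{xY}{\log x}.
$$
If $\delta$ is small enough, at least half of the pairs therefore give DHS digraphs. Different pairs give different triples.
\end{proof}

By Corollaries \ref{cor:balanced} and \ref{cor:many}, the best exponent for the imbalance of a DHS digraph $\Cabc{a,b,c}$ lies between $\frac12$ and $\frac{11}{12}$. The numbers in condition (a) should be Loeschian about as often as other integers of their size. For this reason we expect the lower value to be the right one.

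\begin{conjecture}
If $\Cabc{a,b,c}$ is DHS, where $0\le a\le b\le c$ and $b\ge1$, then $c-a=O\bigl((a+b+c)^{1/2+\eps}\bigr)$.
\end{conjecture}

\end{document}
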